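\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\git}{/\!\!/}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gh}{\hat{\mathsf{G}}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Fh}{\hat{\mathsf{F}}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Th}{\hat{\mathsf{T}}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Uh}{\hat{\mathsf{U}}}
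\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QR}{QEllR}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title[Twisted Real power operations]{Twisted power operations in Real quasi-elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct power operations for Real quasi-elliptic cohomology in all degrees, for all $\Z_2$-graded compact Lie groups and for all twists by degree four integral equivariant cohomology. The case of finite groups confirms an expectation of Huan and Young. On compact spaces, we prove that these are the only natural operations which extend the untwisted ones. We also classify all systems of twisted power operations: there is one for each choice of a sign at every prime.
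\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}

Power operations in elliptic cohomology reflect isogenies of elliptic curves \cite{And00}. At the Tate curve they can also be described by loops. A loop in the $N$th symmetric power of an orbifold is a collection of loops in the orbifold whose lengths add up to $N$. This picture goes back to Dijkgraaf, Moore, Verlinde and Verlinde \cite{DMVV97}, and Ganter used it to construct power operations in equivariant Tate $K$-theory \cite{Gan07,Gan13}. Huan lifted her operations to quasi-elliptic cohomology, which is the $K$-theory of a groupoid of constant loops and their rotations \cite{Hua18a,Hua18b}.

Equivariant elliptic cohomology can be twisted by integral classes of degree four. For finite groups, twisted Tate $K$-theory and twisted quasi-elliptic cohomology were defined in \cite{Dov19,Hua20}, and Sati and Schreiber interpreted the twist as an integral over the loop \cite{SS22}. Huan and Young added reflections of loops. Given a $\Z_2$-graded finite group $\Gh$ with even part $\G$, a $\Gh$-manifold $X$ and $\hat\alpha\in Z^3(B\Gh;\TT)$, they defined twisted Real quasi-elliptic cohomology $\QR^{\bullet+\hat\alpha}_{\G}(X)$ \cite{HY22}.

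For the trivial twist, Huan and Young constructed power operations, allowing $\Gh$ to be a compact Lie group \cite[\S 5.3]{HY22}. They also defined a wreath product $\wp_N$ of twists and stated the expectation that their operations extend to the twisted theory. The obstacle they met was the comparison of the candidate operations with the cocycle formulas for transgression. We know of no earlier construction of twisted operations, even in complex quasi-elliptic cohomology. The closest twisted results are the Hecke operators of Ganter \cite{Gan09} and Persson--Volpato \cite{PV13}, which act on characters, and the power operations in twisted $KR$-theory of \cite[\S 5.2]{HY22} and of Berwick-Evans and Guo \cite{BG24}.

\subsection*{Main results}

Section \ref{sec:prelim} contains background on twists and $KR$-theory. In Section \ref{sec:QR} we define $\QR^{\bullet+\alpha}_{\G}(X)$ for any $\Z_2$-graded compact Lie group $\Gh$ and any cocycle $\alpha$ representing a class in $H^4_{\Gh}(X;\Z)$, and check that this extends the definition of \cite{HY22}. Complex quasi-elliptic cohomology is the case of trivial grading. In Section \ref{sec:power} we prove the following, where $\rho_N$ is the permutation representation of $\Sigma_N$.

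\begin{thmIntro}[Theorem \ref{thm:exist}]\label{thm:A}
Let a $\Z_2$-graded compact Lie group $\Gh$ act on a manifold $X$ and let $\alpha$ represent a class in $H^4_{\Gh}(X;\Z)$. For all $n\in\Z$ and $N\geq0$ there are operations
\[
\PP_N:\QR^{n+\alpha}_{\G}(X)\rightarrow\QR^{n\rho_N+\wp_N(\alpha)}_{\G\wr\Sigma_N}(X^N),
\]
natural in $X\git\Gh$ and $\alpha$, which satisfy the power operation axioms of \cite{Gan06,HY22}, preserve the unit and obey the addition formula. For $n=0$ and $\alpha=0$ they are the operations of Huan and Young.
\end{thmIntro}

The proof avoids cocycle formulas. The twist $\wp_N(\alpha)$ is a sum over the sheets of a finite cover, and transgression is an integral over a circle. Their compatibility is Fubini's theorem for the induced cover of the circle.

In Section \ref{sec:unique} we show that no other extension exists.

\begin{thmIntro}[Theorem \ref{thm:unique}]\label{thm:B}
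On compact spaces, a natural family of operations as in Theorem \ref{thm:A} is determined by its untwisted degree zero values on finite disjoint unions of groupoids $B\A$, with $\A$ a trivially graded finite abelian group. In particular, $\PP_N$ is the only natural extension of the untwisted operation.
\end{thmIntro}

No axiom other than naturality is assumed here. The main step is a splitting principle (Theorem \ref{thm:detect}): any twist can be trivialized by a pullback under which a prescribed non-zero class survives. Its proof uses the methods of Atiyah and Segal \cite{AS69} and is related to McClure's theorem that finite subgroups detect equivariant $K$-theory \cite{McC86}. One step kills a cocycle by extending a finite group, a device familiar from the study of anomalies \cite{WWW18,Tac20}.

Finally, in Section \ref{sec:class} we drop the requirement of extending the untwisted operations. Call $\epsilon:\Z_{>0}\rightarrow\{\pm1\}$ a \emph{sign function} if $\epsilon(kk')=\epsilon(k)\epsilon(k')$ for all $k,k'$.

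\begin{thmIntro}[Theorem \ref{thm:class}]\label{thm:C}
Systems of power operations on the twisted Real quasi-elliptic cohomology of compact spaces, in the sense of Definition \ref{def:power}, are in bijection with sign functions. The system of Theorem \ref{thm:A} corresponds to $\epsilon=1$.
\end{thmIntro}

The system attached to $\epsilon$ reverses those loops whose length $k$ satisfies $\epsilon(k)=-1$. All of our statements concern operations on cohomology groups. We do not construct a structured ring spectrum.

\section{Preliminary material}\label{sec:prelim}

Write $\Z_2=\{\pm1\}$ and $\TT$ for the unit circle in $\mathbb{C}$. The character group of a compact abelian group $\A$ is $\A^*$.

\subsection{Real stacks}

Let $\pi:\Gh\rightarrow\Z_2$ be a $\Z_2$-graded compact Lie group and $\G=\ker\pi$. If $\U$ is a product of unitary groups and compact abelian groups, put $\Uh=\U\rtimes\Z_2$, where $\Z_2$ acts by complex conjugation on the unitary factors and by inversion on the abelian ones.

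A \emph{$\Gh$-space} is a locally compact, second countable equivariant absolute neighbourhood retract. Smooth manifolds and finite $\Gh$-CW complexes are examples. A compact $\Gh$-space is equivariantly dominated by a finite $\Gh$-CW complex.

A \emph{Real stack} is a topological stack over $B\Z_2$ of the form $\fX=X\git\Gh$. It is \emph{compact} if $X$ is. The map to $B\Z_2$ amounts to a double cover of $\fX$ and defines local systems $\Z_\pi$, $\R_\pi$ and $\TT_\pi$. Maps and products of Real stacks are taken over $B\Z_2$. Since $X\git\G\simeq(X\times\Z_2)\git(\G\times\Z_2)$, we can assume when convenient that $\pi$ is onto. A \emph{finite cover} of $\fX$ is a map $Y\git\Gh\rightarrow X\git\Gh$ given by an equivariant covering of bounded degree. A \emph{pair} $(\fX,\fA)$ is given by a closed $\Gh$-subspace of $X$.

\subsection{Twists and integration}

Let $|\fX|$ be the Borel construction of $\fX$ and $M$ a local system on it. Denote by $\cH^n(\fX;M)$ the Picard groupoid whose objects are $n$-cocycles on $|\fX|$ and whose morphisms are $(n-1)$-cochains modulo coboundaries. Equivalently, it is the fundamental groupoid of the space of maps $\Z\rightarrow M[n]$ in the derived $\infty$-category of local systems.

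\begin{Def}
A \emph{twist} of $\fX$ is an object of $\cH^4(\fX;\Z)$.
\end{Def}

The automorphism group of a twist is $H^3(|\fX|;\Z)$. For a finite cover $p:\fY\rightarrow\fX$, summation over the fibres defines the transfer
\[
p_!:\cH^n(\fY;p^*M)\rightarrow\cH^n(\fX;M).
\]
It is additive and is coherently compatible with base change, composition and disjoint union of covers.

A \emph{curve bundle} over a Real stack $\fZ$ is a fibre bundle $h:\fS\rightarrow\fZ$ of closed, possibly disconnected, $1$-manifolds, with an identification of its fibrewise orientation system with $h^*\Z_\pi$. The derived pushforward $h_*\Z$ has cohomology only in degrees $0$ and $1$. Hence
\begin{equation}\label{eq:discrete}
\mathrm{Map}(h_*\Z,\Z_\pi[-1])\simeq\Hom(R^1h_*\Z,\Z_\pi)
\end{equation}
is a discrete space. Evaluation on the fundamental classes of the fibres is a point of this space. It induces an additive functor, compatible with base change,
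\[
\textstyle\int_h:\cH^4(\fS;\Z)\rightarrow\cH^3(\fZ;\Z_\pi).
\]

\begin{Lem}\label{lem:fubini}
Let $h$ be a curve bundle and $p$ a finite cover. There are canonical additive isomorphisms
\[
\textstyle\int_h p_!\simeq\int_{hp},\qquad p_!\int_h\simeq\int_{ph}
\]
whenever the composite $hp$, respectively $ph$, is defined. They are compatible with each other, with base change, and with composition and disjoint union of covers.
\end{Lem}

\begin{proof}
In each case, both functors are induced by points of the space \eqref{eq:discrete} for the composite curve bundle. Both points are evaluation on the fundamental class, so there is a homotopy between them. Each compatibility asserts that two homotopies between points of such a space agree. This holds because the space is discrete.
\end{proof}

\subsection{Twisted $KR$-theory and its norms}

A \emph{Real gerbe} on $\fZ$ is a gerbe banded by the sheaf of continuous sections of $\TT_\pi$. The sheaf of continuous sections of $\R_\pi$ has no higher cohomology. The exponential sequence therefore identifies $\cH^3(\fZ;\Z_\pi)$ with the groupoid of Real gerbes and $2$-isomorphism classes of equivalences. Summation over fibres is natural in the coefficient sheaf, so $p_!$ corresponds to the tensor product of gerbes over the fibres of $p$.

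For $\theta\in\cH^3(\fZ;\Z_\pi)$, write $KR^{\bullet+\theta}(\fZ,\fA)$ for twisted Freed--Moore $K$-theory \cite{FHT11,FM13,Gom17}. It is complex $K$-theory when the double cover of $\fZ$ is trivialized. We omit the degree when it is zero. A cycle for $KR^\theta(\fZ,\fA)$ is a $\theta$-twisted Real bundle $\mathcal{V}$ of $\Z_2$-graded Hilbert spaces with an invariant, odd, self-adjoint Fredholm family $F$ which is invertible over $\fA$. Here Fredholm means that, locally on the base, $F$ is bounded and strongly continuous, and $f(F)$ is a norm continuous family of compact operators for every continuous $f$ supported near $0$. Cycles are taken up to homotopy and addition of invertible cycles.

We use the following standard properties. The theory is represented by spectra of sections and satisfies homotopy invariance and Mayer--Vietoris. It has induction maps $\Ind_p$ along finite covers. Real vector bundles have Thom isomorphisms, and pullback to the flag bundle of a Real vector bundle is split injective.

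The next lemma is the form we need of Atiyah's power operations \cite{Ati66b}. See \cite{BG24} and \cite[\S5.2]{HY22} for twisted versions.

\begin{Lem}\label{lem:Nm}
For every finite cover $p:\fW\rightarrow\fZ$ there is a map
\[
\Nm_p:KR^\theta(\fW,\fA)\rightarrow KR^{p_!\theta}(\fZ,p(\fA)),
\]
and these maps have the following properties.
\begin{enumerate}[label=\textup{(N\arabic*)},start=0]
\item They commute with base change and with isomorphisms of twists.
\item $\Nm_{\id}=\id$, the empty cover gives $1$, and $\Nm_{p\sqcup p'}(x,x')=\Nm_p(x)\Nm_{p'}(x')$.
\item $\Nm_{pp'}=\Nm_p\Nm_{p'}$.
\item $\Nm_p(1)=1$ and $\Nm_p(xy)=\Nm_p(x)\Nm_p(y)$.
\item $\Nm_p(x+x')=\Ind_s\big(\Nm_{p_1}(x)\Nm_{p_2}(x')\big)$. Here $s$ is the cover whose fibre at $z$ is the set of subsets of $p^{-1}(z)$, and $s^*p=p_1\sqcup p_2$ is the tautological decomposition.
\end{enumerate}
\end{Lem}

\begin{proof}
Send $(\mathcal{V},F)$ to the bundle whose fibre at $z$ is the graded tensor product $\bigotimes_{w\in p^{-1}(z)}\mathcal{V}_w$, with the operator $F'=\sum_wF_w$. The graded tensor product is symmetric monoidal, so this is independent of local orderings of the sheets and defines a $p_!\theta$-twisted bundle. The $F_w$ anticommute, whence $F'^2=\sum_wF_w^2$. Thus $F'$ is invertible wherever some $F_w$ is. If $f$ is supported in $[-\delta,\delta]$ and $f_1$ is an even function equal to $1$ there, then $f(F')=f(F')\bigotimes_wf_1(F_w)$. It follows that $F'$ is Fredholm.

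The construction preserves homotopies. By distributivity, adding an invertible cycle to $(\mathcal{V},F)$ adds an invertible cycle to the result. Properties (N0)--(N4) hold for cycles, by the associativity, symmetry and distributivity of the tensor product.
\end{proof}

\section{Twisted Real quasi-elliptic cohomology}\label{sec:QR}

\subsection{Loop stacks}

A \emph{loop} in a Real stack $\fX$ is a triple $(S,\gamma,\phi)$ consisting of
\begin{itemize}
\item an unoriented Riemannian circle $S$ of length one,
\item a map $\gamma$ from the fundamental groupoid of $S$ to $\fX$, with holonomy of finite order, and
\item an isomorphism $\phi$ from the pullback along $\gamma$ of the double cover of $\fX$ to the orientation cover of $S$.
\end{itemize}
In families we require the order of the holonomy to be locally bounded. Morphisms of loops are isometries of circles together with compatible isomorphisms of the maps $\gamma$. Loops form a stack $\Lambda\fX$, graded by the orientations of $S$ and functorial in $\fX$. A finite cover $p$ induces a finite cover $\Lambda p$.

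Let $\fX=X\git\Gh$. A loop with a base point and an orientation is given by a torsion element $g\in\G$ and a point of $X^g$. The solutions of $g^m=e$ form finitely many conjugacy classes, each open and closed in the set of solutions. Accounting for changes of base point and orientation gives
\begin{equation}\label{eq:loops}
\Lambda\fX\simeq\bigsqcup_gX^g\git\Lambda^R_{\Gh}(g),
\qquad
\Lambda^R_{\Gh}(g)=\big(\R\rtimes_\pi C^R_{\Gh}(g)\big)/\langle(-1,g)\rangle.
\end{equation}
Here $C^R_{\Gh}(g)$ is the stabilizer of $g$ under Real conjugation $\varsigma\cdot g=\varsigma g^{\pi(\varsigma)}\varsigma^{-1}$, and $g$ runs over the Real conjugacy classes of torsion elements. Thus $\Lambda\fX$ is the unoriented loop groupoid of \cite[\S2.5]{HY22}. The even part of $\Lambda^R_{\Gh}(g)$ is denoted by $\Lambda_{\G}(g)$. For $w\in\R$, we write $q^w$ for the character $t\mapsto e^{2\pi iwt}$ of $\R$.

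The circles $S$ form a curve bundle $\fS_{\fX}\rightarrow\Lambda\fX$ with an evaluation map $\ev:\fS_{\fX}\rightarrow\fX$. Over the $g$th component, $\fS_{\fX}$ is $X^g\git C^R_{\Gh}(g)$.

\subsection{Transgression}

\begin{Def}
The \emph{transgression} of a twist $\alpha$ of $\fX$ is
\[
\tau(\alpha)=\textstyle\int_{\fS_{\fX}}\ev^*\alpha\in\cH^3(\Lambda\fX;\Z_\pi).
\]
The \emph{$\alpha$-twisted Real quasi-elliptic cohomology} of a pair $(\fX,\fA)$ is
\[
\QR^{\bullet+\alpha}(\fX,\fA)=KR^{\bullet+\tau(\alpha)}(\Lambda\fX,\Lambda\fA).
\]
\end{Def}

Products, under which twists add, and induction along finite covers are inherited from $KR$-theory. In the introduction we wrote $\QR_{\G}^{\bullet+\alpha}(X)$ for $\QR^{\bullet+\alpha}(X\git\Gh)$.

Let $D_n$ be the unit disc of $\R^{|n|}$, on which $\Z_2$ acts trivially if $n\leq0$ and by $-1$ if $n>0$. Even elements act trivially on $D_n$, so the $(1,1)$-periodicity of $KR$-theory \cite{Ati66a} gives
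\begin{equation}\label{eq:degree}
\QR^{n+\alpha}(\fX)\simeq\QR^{\alpha}\big(\fX\times(D_n,\partial D_n)\big).
\end{equation}
It therefore suffices to construct operations in degree zero for pairs.

\begin{Prop}\label{prop:compare}
Let $\Gh$ be finite, let $\hat\alpha\in Z^3(B\Gh;\TT)$ and let $\alpha$ be its Bockstein. On the $g$th component of \eqref{eq:loops}, the gerbe $\tau(\alpha)$ is naturally isomorphic to the one defined in \cite[\S2.3]{HY22} by the extension
\[
{}^{\hat\alpha}\Lambda^R_{\Gh}(g)=\big(\R\rtimes_\pi{}^{\hat\alpha}C^R_{\Gh}(g)\big)/\langle(-1,(g,1))\rangle.
\]
\end{Prop}

\begin{proof}
Give $\TT$ the discrete topology and integrate $\hat\alpha$ over the curve bundle $BC^R_{\Gh}(g)\rightarrow B\Lambda^R_{\Gh}(g)$. The result is an extension $\mathsf{E}$ of $\Lambda^R_{\Gh}(g)$ by the discrete group $\TT_\pi$. Integration commutes with the Bockstein, up to a sign fixed by orientation conventions, so $\mathsf{E}$ induces $\tau(\alpha)$.

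The restriction of the curve bundle to $BC^R_{\Gh}(g)$ has the homotopy type of $B(\Z\rtimes_\pi C^R_{\Gh}(g))$, with evaluation map $(m,\varsigma)\mapsto g^m\varsigma$. Push-pull along this correspondence is the definition of reflection twisted transgression (\cite{NY22}, \cite[\S1.6]{HY22}). Hence $\mathsf{E}$ restricts to ${}^{\hat\alpha}C^R_{\Gh}(g)$. Since $\R$ lifts uniquely to $\mathsf{E}$, we have
\[
\mathsf{E}=\big(\R\rtimes_\pi{}^{\hat\alpha}C^R_{\Gh}(g)\big)/\langle(-1,(g,z))\rangle
\]
for some $z\in\TT$.

The number $z$ is natural in $(\Gh,g,\hat\alpha)$. Changing $\hat\alpha$ by the coboundary of $\beta$ multiplies it by the value of the transgression of $\beta$ on $g$, which is $\beta([g|g])/\beta([g|g])=1$. If $g$ has order $m$, then $\hat\alpha$ becomes a coboundary on pulling back along $\Z/m^2\rightarrow\G$, $1\mapsto g$. Therefore $z=1$.
\end{proof}

\section{Power operations}\label{sec:power}

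\subsection{Wreath products and norms}

Assume that $\pi$ is onto. As in \cite[\S5.1]{HY22}, let $\widehat{\G\wr\Sigma_N}\leq\Gh\wr\Sigma_N$ consist of the elements $(g_1,\dots,g_N;\sigma)$ whose entries $g_i$ all have the same parity. Put
\[
\Sym^N\fX=X^N\git\widehat{\G\wr\Sigma_N},\qquad\Sym^0\fX=B\Z_2.
\]
A map $\fZ\rightarrow\Sym^N\fX$ is the same as a cover $p:\fW\rightarrow\fZ$ of degree $N$ together with a map $v:\fW\rightarrow\fX$. The universal example is
\[
\Sym^N\fX\xleftarrow{\;p_N\;}\big(X^N\times\{1,\dots,N\}\big)\git\widehat{\G\wr\Sigma_N}\xrightarrow{\;v_N\;}\fX.
\]
Define $\wp_N(\alpha)=(p_N)_!v_N^*\alpha$. For a group cocycle, summing over the $N$ lifts of a simplex gives the formula for $\wp_N$ in \cite[\S5.1]{HY22}, with untwisted coefficients.

The symmetric power $\Sym^N(\fX,\fA)$ of a pair has as its subspace the locus where some coordinate lies in $\fA$. In accordance with \eqref{eq:degree}, we set
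\[
\QR^{n\rho_N+\wp_N(\alpha)}(\Sym^N\fX)=\QR^{\wp_N(\alpha)}\big(\Sym^N(\fX\times(D_n,\partial D_n))\big).
\]

\begin{Def}\label{def:power}
A family of maps
\[
\PP_N:\QR^\alpha(\fX)\rightarrow\QR^{\wp_N(\alpha)}(\Sym^N\fX),\qquad N\geq0,
\]
is \emph{natural} if it commutes with pullback along maps of Real stacks and with isomorphisms of twists. It is a \emph{system of power operations} if, in addition,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\PP_0(x)=1$ and $\PP_1(x)=x$,
\item $\PP_M(x)\boxtimes\PP_N(x)=\Res\,\PP_{M+N}(x)$,
\item $\PP_M(\PP_N(x))=\Res\,\PP_{MN}(x)$,
\item $\PP_N(1)=1$ and $\PP_N(x\boxtimes y)=\Res\big(\PP_N(x)\boxtimes\PP_N(y)\big)$,
\item $\PP_N(x+x')=\sum_{i+j=N}\Ind\big(\PP_i(x)\boxtimes\PP_j(x')\big)$.
\end{enumerate}
\end{Def}

Restriction and induction are along the usual inclusions of wreath products, and twists are matched by the compatibilities of the transfer. Apart from the unit condition, (i)--(iv) are the axioms of \cite[\S5.3]{HY22}. Axiom (v) is the addition formula. The same definition applies to pairs.

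A \emph{natural family of norms} consists of maps
\[
\cN_p:\QR^\alpha(\fY)\rightarrow\QR^{p_!\alpha}(\fX),
\]
one for each finite cover $p:\fY\rightarrow\fX$ and twist $\alpha$, which satisfy (N0). Such a family defines a natural family $\PP_N(x)=\cN_{p_N}(v_N^*x)$. If $c$ classifies $(p,v)$, then
\begin{equation}\label{eq:dictionary}
c^*\PP_N(x)=\cN_p(v^*x).
\end{equation}
Conversely, given a natural family $\{\PP_N\}$, equation \eqref{eq:dictionary} with $v=\id$ defines a natural family of norms. These constructions are mutually inverse.

The restriction maps in (ii), (iii) and (iv) classify a disjoint union of covers, a composite of covers and a cover with two maps. The induction in (v) is along the cover of subsets of the fibres of $p_N$. Thus (i)--(v) are the universal cases of (N1)--(N4), and the two lists of axioms are equivalent.

\subsection{Loops in a finite cover}

Fix a sign function $\epsilon$. Only $\epsilon=1$ is needed for Theorem \ref{thm:A}. For that choice, the following construction is a coordinate-free form of the decomposition into long loops in \cite[\S3.2]{Gan13}.

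Let $p:\fY\rightarrow\fX$ be a finite cover. A loop $(S,\gamma,\phi)$ in $\fX$ determines a finite cover $\gamma^*\fY\rightarrow S$. Let $\Lambda_p$ be the stack of loops together with a component $S'$ of this cover. Forgetting $S'$ is a finite cover $\bar p:\Lambda_p\rightarrow\Lambda\fX$. If $\fY=Y\git\Gh$, then over $X^g$ it is the covering $p^{-1}(X^g)/\langle g\rangle\rightarrow X^g$.

Suppose that $S'\rightarrow S$ has degree $k$. Rescale $S'$ to have length one, let $\gamma'$ be its tautological map to $\fY$ and let $\phi'$ be the pullback of $\phi$. Write $-\phi'$ for the composite of $\phi'$ with the deck transformation. Define
\[
r_p:\Lambda_p\rightarrow\Lambda\fY,\qquad(S,\gamma,\phi,S')\mapsto(S',\gamma',\epsilon(k)\phi').
\]
Orientations of $S$ correspond to orientations of $S'$, so $r_p$ is a map over $B\Z_2$.

\begin{Lem}\label{lem:span}
The correspondence $\Lambda\fX\xleftarrow{\bar p}\Lambda_p\xrightarrow{r_p}\Lambda\fY$ commutes with base change and with disjoint unions of covers, and it is the identity when $p=\id$. Moreover:
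\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p'$ is a finite cover of $\fY$, then $\Lambda_{pp'}\simeq\Lambda_p\times_{\Lambda\fY}\Lambda_{p'}$, with $\overline{pp'}=\bar p\circ\pr_1$ and $r_{pp'}=r_{p'}\circ\pr_2$.
\item If $s$ is the cover of subsets of the fibres of $p$, then $\Lambda s$ is the cover of subsets of the fibres of $\bar p$. The tautological decompositions correspond.
\end{enumerate}
\end{Lem}

\begin{proof}
The first sentence is clear from the definitions. A component of the pullback of $pp'$ to $S$ is a component $S'$ of $\gamma^*\fY$ together with a component of the pullback of $p'$ to $S'$. Degrees multiply, and so do their signs. This proves (i). A lift of $\gamma$ along $s$ is a subcover of $\gamma^*\fY$, that is, a set of components. This proves (ii).
\end{proof}

The next result is the compatibility left open in \cite{HY22}.

\begin{Prop}\label{prop:twist}
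For a twist $\alpha$ of $\fY$ there is a natural additive isomorphism
\[
\tau(p_!\alpha)\simeq\bar p_!\,r_p^*\tau(\alpha).
\]
It is compatible with base change, disjoint union and composition of covers.
\end{Prop}

\begin{proof}
Put $\fS'=\fS_{\fX}\times_{\fX}\fY$, with projections $\tilde p:\fS'\rightarrow\fS_{\fX}$ and $\ev':\fS'\rightarrow\fY$. The curve bundle $\fS'\rightarrow\Lambda\fX$ factors as $\fS'\rightarrow\Lambda_p\rightarrow\Lambda\fX$. The first of these maps is the pullback of $\fS_{\fY}\rightarrow\Lambda\fY$ along $r_p$, compatibly with evaluation. Base change and Lemma \ref{lem:fubini} give
\begin{align*}
\tau(p_!\alpha)&\simeq\textstyle\int_{\fS_{\fX}/\Lambda\fX}\tilde p_!\,\ev'^*\alpha
\simeq\int_{\fS'/\Lambda\fX}\ev'^*\alpha\\
&\simeq\bar p_!\textstyle\int_{\fS'/\Lambda_p}\ev'^*\alpha
\simeq\bar p_!\,r_p^*\tau(\alpha).
\end{align*}
The compatibilities follow from those in Lemma \ref{lem:fubini}. For example, let $p':\fZ\rightarrow\fY$ be a second cover. The isomorphism for $pp'$ and the composite of those for $p$ and $p'$ both arise from homotopies in the discrete space \eqref{eq:discrete} for the curve bundle $\fS_{\fX}\times_{\fX}\fZ\rightarrow\Lambda\fX$. Hence they agree.
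\end{proof}

\subsection{Construction of the operations}

Let $\fA\subset\fY$. A loop in $p(\fA)$ has a component $S'$ which lies in $\fA$. We can therefore define $\cN_p^\epsilon$ as the composite
\begin{multline*}
\QR^\alpha(\fY,\fA)\xrightarrow{\;r_p^*\;}KR^{r_p^*\tau(\alpha)}\big(\Lambda_p,r_p^{-1}(\Lambda\fA)\big)\\
\xrightarrow{\;\Nm_{\bar p}\;}KR^{\bar p_!r_p^*\tau(\alpha)}\big(\Lambda\fX,\Lambda p(\fA)\big)\simeq\QR^{p_!\alpha}(\fX,p(\fA)),
\end{multline*}
where $\Lambda p(\fA)$ means the loop stack of $p(\fA)$ and the last step is Proposition \ref{prop:twist}. Put $\PP^\epsilon_N(x)=\cN^\epsilon_{p_N}(v_N^*x)$.

\begin{Thm}\label{thm:exist}
For each sign function $\epsilon$, the maps $\{\PP_N^\epsilon\}$ form a system of power operations on pairs of Real stacks. In particular, they give operations
\[
\QR^{n+\alpha}(\fX)\rightarrow\QR^{n\rho_N+\wp_N(\alpha)}(\Sym^N\fX),\qquad n\in\Z.
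\]
For $\epsilon=1$, $\alpha=0$ and $n=0$ they are the operations of \cite[\S5.3]{HY22}.
\end{Thm}

\begin{proof}
We check (N0)--(N4) for $\cN^\epsilon$. In each identity, the identifications of twists on the two sides agree by Proposition \ref{prop:twist}. Properties (N0) and (N1) follow from Lemma \ref{lem:Nm} and the first sentence of Lemma \ref{lem:span}. Property (N3) holds because $r_p^*$ and $\Nm_{\bar p}$ are unital and multiplicative. For (N2), use Lemma \ref{lem:span}(i) and base change for $\Nm$:
\[
\cN^\epsilon_p\cN^\epsilon_{p'}
=\Nm_{\bar p}\,r_p^*\,\Nm_{\bar p'}\,r_{p'}^*
=\Nm_{\bar p}\,\Nm_{\pr_1}\,\pr_2^*\,r_{p'}^*
=\cN^\epsilon_{pp'}.
\]
For (N4), apply the same property of $\Nm_{\bar p}$ to $r_p^*x+r_p^*x'$ and use Lemma \ref{lem:span}(ii). The operations in degree $n$ are obtained from \eqref{eq:degree}.

Now let $\epsilon=1$ and consider a loop in $\Sym^N\fX$ with holonomy $(g_1,\dots,g_N;\sigma)$. The components $S'$ are the cycles of $\sigma$. The map $\Lambda v_N\circ r_{p_N}$ sends a cycle $(i_1,\dots,i_k)$ to a loop with holonomy $g_{i_k}\cdots g_{i_1}$, and sends rotation by $t$ to rotation by $t/k$. Pullback along this map is the composite of the maps $U_R^*$ and $(\;)^\Lambda_k$ of \cite[\S5.3]{HY22}. The map $\Nm_{\bar p_N}$ is the tensor product over the cycles with its action of the Real enhanced centralizer, which is the remaining map $f^*_{(\underline g;\sigma)}\circ\boxtimes$ in that construction.
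\end{proof}

\section{Uniqueness of the operations}\label{sec:unique}

From now on, all Real stacks are compact. The loop stack of such a stack may still have infinitely many components.

\subsection{A lemma on fibrations}

Fix a prime $\ell$. We use two results about height one. First, the reduced mod $\ell$ $K$-homology of $K(\Z,3)$ vanishes \cite{AH68}. Second, let $f$ be a fibration whose fibres are classifying spaces of finite groupoids. On local systems of $K(1)$-local spectra, the left and right adjoints $f_\sharp$ and $f_*$ of $f^*$ are canonically equivalent \cite{HS96,HL13}. On each stalk, the composite
\begin{equation}\label{eq:card}
\id\rightarrow f_*f^*\simeq f_\sharp f^*\rightarrow\id
\end{equation}
is multiplication by the $K(1)$-local cardinality of the fibre. Cardinality is additive under disjoint union, and the cardinality of $K(\A,1)$ is invertible for every finite abelian group $\A$. For the last statement, see the bounded height theorem in \cite[\S1.2]{CSY21}.

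\begin{Lem}\label{lem:fibration}
Let $B$ be a finite complex and $\mathcal{M}$ a local system of spectra on $B$, each of whose stalks admits a $KU$-module structure. Let $y\in H^0(B;\mathcal{M}/\ell^k)$ be non-zero. Let $f:B'\rightarrow B$ be a fibration each of whose fibres has the homotopy type of a product
\[
I\times K(\A,1)\times K(\Z^m,3),
\]
with $I$ a finite set of cardinality prime to $\ell$ and $\A$ a finite abelian group. Then the pullback of $y$ to some finite complex $B''\rightarrow B'$ is non-zero.
\end{Lem}

\begin{proof}
Let $\mathcal{F}$ be the stalkwise Brown--Comenetz dual of $\mathcal{M}/\ell^k$. For every finite complex $B''$ over $B$ we have
\[
H_0(B'';\mathcal{F})\simeq\Hom\big(H^0(B'';\mathcal{M}/\ell^k),\QQ/\Z\big).
\]
Choose $z\in H_0(B;\mathcal{F})$ with $z(y)\neq0$. It suffices to lift $z$ to $H_0(B';\mathcal{F})$, since a lift comes from a finite complex. We show that the counit $f_\sharp f^*\mathcal{F}\rightarrow\mathcal{F}$ has a section.

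Each stalk of $\mathcal{F}$ has the form $L/\ell^k$ for a $KU$-module $L$. Such spectra are $K(1)$-local, and so are their smash products with spaces. Fibrewise Postnikov truncation factors $f$ as $f_1f_2$, where $f_2$ has fibres $K(\Z^m,3)$ and $f_1$ has fibres $I\times K(\A,1)$. The counit of $f_2$ on $f_1^*\mathcal{F}$ is a stalkwise equivalence, by the first result above. For $f_1$, the composite \eqref{eq:card} is a stalkwise equivalence and hence an equivalence. So the counit of $f_1$ has a section.
\end{proof}

\subsection{A splitting principle for twists}

\begin{Thm}\label{thm:detect}
Let $p:\fY\rightarrow\fX$ be a finite cover of compact Real stacks, $\alpha$ a twist of $\fY$ and $\beta$ a twist of $\fX$. Let $y\in\QR^\beta(\fX)$ be non-zero. There are a finite abelian group $\F$, a double cover $\tilde B\rightarrow B$ of a finite complex and a map
\[
f:\tilde B\git\Fh\rightarrow\fX,
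\]
where $\F$ acts trivially on $\tilde B$, such that $f^*y\neq0$ and the pullback of $\alpha$ to $f^*\fY$ is trivializable.
\end{Thm}

\begin{proof}
Call $X\git\Gh$ \emph{marked} if it is equipped with a torsion element $g\in\G$ such that $C^R_{\Gh}(g)=\Gh$ and $X^g=X$. For a marked stack over $\fX$, put
\[
h^\bullet(X)=KR^{\bullet+\tau(\beta)}\big(X\git\Lambda^R_{\Gh}(g)\big).
\]
This is a factor of $\QR^{\bullet+\beta}(X\git\Gh)$. We repeatedly replace $\fX$ by a marked stack which maps to it, pulling back $\fY$, $\alpha$, $\beta$ and $y$, in such a way that the component of $y$ in $h^0$ stays non-zero. We denote this component by $y$ as well. To begin, choose $g$ with $y_g\neq0$ and pass to $X^g\git C^R_{\Gh}(g)$. At any stage we may replace $X$ by a finite $\Gh/\langle g\rangle$-CW complex which dominates it.

\smallskip
\emph{Step 1: reduction to a torus.}
Choose a unitary Real representation $V$ of $\Gh$ which is faithful on $\G$. Each eigenspace $V_\lambda$ of $g$ is a Real subrepresentation. It extends to $\Lambda^R_{\Gh}(g)$, with $\R$ acting by scalars. Hence pullback to $X\times\prod_\lambda\mathrm{Flag}(V_\lambda)$ is injective on $h^\bullet$.

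Orthonormal bases of the $V_\lambda$ embed $\Gh$ in $\Uh$, where $\U=\prod_\lambda\U(V_\lambda)$, and $g$ is central in $\U$. The product of flag manifolds is $\Uh/\Th$, with $\T$ the diagonal torus. Since
\[
(X\times\Uh/\Th)\git\Gh\simeq(\Uh\times_{\Gh}X)\git\Th,
\]
we may assume that $\Gh=\Th$.

The Euler class of three copies of the sign representation lies in $KO^{-3}(\pt)=0$. So $h^\bullet(X)\rightarrow h^\bullet(X\times S^2)$ is injective, where odd elements act antipodally on $S^2$. We may therefore also assume that all stabilizers lie in $\T$.

\smallskip
\emph{Step 2: reduction to a constant finite stabilizer.}
Let $R$ be the representation ring of the torus $\Lambda_{\T}(g)$. All characters of this torus are Real, so $h^\bullet(X)$ is an $R$-module. For $g\in\Hh\leq\T$, the group $h^\bullet(\Th/\Hh)$ vanishes in odd degrees. In even degrees it is a group of projective representations of the abelian group $\Lambda_{\Hh}(g)$. Any two irreducible projective representations with the same cocycle differ by a character, so this $R$-module is cyclic. By induction over cells, $h^\bullet(X)$ is finitely generated over $R$ in each degree.

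Choose a maximal ideal $\fm\subset R$ such that $y\neq0$ in $h^0(X)_{\fm}$. The field $R/\fm$ is finite. Let $\ell$ be its characteristic. Regard characters of $\T/\langle g\rangle$ as elements of $R$ and set
\[
\Xi=\{\chi\in(\T/\langle g\rangle)^*\mid1-\chi\in\fm\},\qquad\F=\bigcap_{\chi\in\Xi}\ker\chi\leq\T.
\]
The quotient $(\T/\langle g\rangle)^*/\Xi$ embeds in $(R/\fm)^\times$. Hence $\F/\langle g\rangle$ is cyclic of order prime to $\ell$.

For $\chi\in\Xi$, let $S(j\chi)$ be the unit sphere in the sum of $j$ copies of $\chi$. There is an exact Gysin sequence
\[
h^0(X)\xrightarrow{(1-\chi)^j}h^0(X)\rightarrow h^0(X\times S(j\chi)).
\]
By Krull's intersection theorem, $y\neq0$ in $h^0(X\times S(j\chi))_{\fm}$ for large $j$. Apply this successively to a finite set of generators of $\Xi$. We may then assume that all stabilizers lie in $\F$.

If $g\in\Hh\subsetneq\F$, choose a character $\chi$ of $\T$ which is trivial on $\Hh$ but not on $\F$. Then $1-\chi$ annihilates $h^\bullet(\Th/\Hh)$ and does not lie in $\fm$. It follows that $h^\bullet(X,X^{\F})_{\fm}=0$, so we may replace $X$ by $X^{\F}$. Now $\Th/\F$ acts freely on $X$, and the quotient $B$ is a finite complex.

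Since $\ell\in\fm$, Krull's theorem also gives $k$ such that
\begin{equation}\label{eq:notdiv}
y\notin\ell^kh^0(X).
\end{equation}
The remaining steps preserve \eqref{eq:notdiv}.

By homotopy invariance and Mayer--Vietoris, the functor $B''\mapsto h^\bullet(X\times_BB'')$ on finite complexes over $B$ is cohomology with coefficients in a local system of spectra $\mathcal{M}$. Its stalks are twisted complex $K$-theory spectra of $B\Lambda_{\F}(g)$, and so are $KU$-modules. Condition \eqref{eq:notdiv} says that $y\neq0$ in $H^0(B;\mathcal{M}/\ell^k)$. Thus Lemma \ref{lem:fibration} is available.

\smallskip
\emph{Step 3: neutralizing the gerbe.}
The map $\fX\rightarrow B$ is a gerbe with band $\tilde B\times_{\Z_2}\F$, where $\tilde B=X/\T$. Apply Lemma \ref{lem:fibration} to the fibration $|\fX|\rightarrow B$, whose fibre is $K(\F,1)$. Over the resulting finite complex the gerbe has a section. We may therefore assume that $\fX=\tilde B\git\Fh$, marked by $g\in\F$.

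\smallskip
\emph{Step 4: trivializing $\alpha$ on the fibres.}
The group $\F$ is generated by $g$ and an element of order prime to $\ell$. Consider the corresponding surjections
\[
\F'=\Z/a\times\Z/b\rightarrow\F,\qquad g'=(1,0)\mapsto g,
\]
with $b$ prime to $\ell$. The homomorphism $\Lambda^R_{\Fh'}(g')\rightarrow\Lambda^R_{\Fh}(g)$ is onto, and its kernel acts trivially on $\tilde B$. Taking invariants under the kernel gives a left inverse to pullback on $h^0$. So passing to $\tilde B\git\Fh'$ preserves \eqref{eq:notdiv}.

Each fibre of $|\fY|\rightarrow B$ is a finite disjoint union of spaces $K(\Hh,1)$ with $\Hh\leq\F$. Passing to $\F'$ replaces $\Hh$ by its preimage $\Hh'$. As $a$ and $b$ increase by divisibility, the colimit of the groups $H^4(\Hh';\Z)$ is the continuous cohomology group $H^3(\Gamma;\QQ/\Z)$ of an open subgroup
\[
\Gamma\leq\widehat{\Z}\times\prod_{\ell'\neq\ell}\Z_{\ell'}.
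\]
This group vanishes, because $\Gamma$ has cohomological dimension at most two. Since $B$ has finitely many components, we may assume that $\alpha$ is trivializable on every fibre. The Sylow $\ell$-subgroup of the new group $\F$ is still cyclic.

\smallskip
\emph{Step 5: trivializing $\alpha$.}
Regard $\alpha$ as a map $|\fY|\rightarrow K(\Z,4)$. Let $B'\rightarrow B$ be the fibration whose fibre over $x\in B$ is the space of nullhomotopies of $\alpha$ on the fibre $|\fY|_x$. By Step 4 this space is non-empty. It is therefore equivalent to
\[
\mathrm{Map}\big(|\fY|_x,K(\Z,3)\big)\simeq\prod_{i=0}^3K\big(H^{3-i}(|\fY|_x;\Z),i\big).
\]
Here $H^0$ is free of finite rank, $H^1=0$ and $H^2$ is finite. The group $H^3$ is finite of order prime to $\ell$, since each $\Hh\leq\F$ has a cyclic Sylow $\ell$-subgroup. Lemma \ref{lem:fibration} gives a finite complex $B''\rightarrow B'$ over which $y$ is non-zero. By construction, $\alpha$ is nullhomotopic on $|\fY|\times_BB''$.
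\end{proof}

\subsection{Reduction to finite abelian groups}

\begin{Thm}\label{thm:unique}
Let $\{\PP_N\}$ and $\{\PP'_N\}$ be natural families on compact Real stacks, with associated norms $\cN$ and $\cN'$. Suppose that $\cN_p=\cN'_p$ for the zero twist and all finite covers $p$ of stacks $B\A$, with $\A$ a trivially graded finite abelian group. Then $\PP_N=\PP'_N$ for all $N$ and all twists. If both families are defined and natural on compact pairs, then they agree in every degree $n$.
\end{Thm}

A finite cover of $B\A$ is a finite disjoint union of classifying groupoids of finite abelian groups. By \eqref{eq:dictionary}, Theorem \ref{thm:B} follows.

\begin{proof}
Suppose that $\cN_p(x)\neq\cN'_p(x)$ for a cover $p:\fY\rightarrow\fX$ of degree $N$ and some $x\in\QR^\alpha(\fY)$. Apply Theorem \ref{thm:detect} to the difference. By (N0), we may assume that $\alpha=0$, that $\fX=\tilde B\git\Fh$ and that $\fY=Y\git\Fh$ for a finite cover $Y\rightarrow\tilde B$.

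We claim that $x=v^*\xi$ for a map $v:\fY\rightarrow\fB$ and an untwisted class $\xi$, where $\fB$ is a finite disjoint union of classifying stacks of compact Lie groups. To prove this we may assume that $\fY$ is connected. Each $Y^g$ is open, closed and $\Fh$-invariant, so it is empty or equal to $Y$. In the latter case, $x_g$ is a virtual Real vector bundle on $Y\git\Lambda^R_{\Fh}(g)$. Decomposing by the weights of $\R$, we can write
\[
x_g=\sum_{j\,:\,g_j=g}\pm V_j\,q^{w_j}.
\]
Here $V_1,\dots,V_m$ are Real vector bundles on $\fY$, and $g_j\in\F$ acts on $V_j$ by $e^{2\pi iw_j}$. These bundles and the map $\fY\rightarrow B\Fh$ define a map
\[
v:\fY\rightarrow B\Uh,\qquad\U=\F\times\prod_j\U(\mathrm{rk}\,V_j).
\]
Let $\xi\in\QR^0(B\Uh)$ be the class whose component at $(g,u_1,\dots,u_m)$ is
\[
\sum_{j\,:\,g_j=g}\pm\ker(u_j-e^{2\pi iw_j})\,q^{w_j}.
\]
Then $v^*\xi=x$, proving the claim.

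By \eqref{eq:dictionary}, we have $\PP_N(\xi)\neq\PP'_N(\xi)$ in $\QR^0(\Sym^N\fB)$. The stack $\Sym^N\fB$ is again a finite disjoint union of classifying stacks $B\Gh$. So $\QR^0(\Sym^N\fB)$ is a product of Real and complex representation rings, and it embeds in the product of the complex representation rings of the groups $\Lambda_{\G}(g)$. The elements $[t,g']$ with $g'$ torsion are dense in $\Lambda_{\G}(g)$. Hence the two classes remain distinct after pullback along some map $B\A\rightarrow\Sym^N\fB$, where $\A=\langle g,g'\rangle$ is finite abelian and trivially graded. By \eqref{eq:dictionary}, $\cN$ and $\cN'$ differ on the corresponding cover of $B\A$. This is a contradiction.

For the last statement, let $W=D_n/\partial D_n$, with base point $\infty$. By excision, a class of degree $n$ comes from the pair $\fX\times(W,\infty)$. It therefore suffices to show that
\[
\QR^{\wp_N(\alpha)}\big(\Sym^N(\fX\times(W,\infty))\big)\rightarrow\QR^{\wp_N(\alpha)}\big(\Sym^N(\fX\times W)\big)
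\]
is injective. Consider a component of the loop stack, and let $I$ be the set of cycles of its permutation. On this component the map is induced by the collapse $(W^I)_+\rightarrow W^{\wedge I}$. The collapse $W_+\rightarrow W$ has a $\Z_2$-equivariant homotopy section after one suspension. Hence $(W^I)_+\rightarrow W^{\wedge I}$ has an equivariant homotopy section after suspension by $\R^I$, and so after suspension by $\mathbb{C}^I$. The Thom isomorphism for the Real representation $\mathbb{C}^I$ gives injectivity.
\end{proof}

\section{Classification of power operations}\label{sec:class}

\begin{Thm}\label{thm:class}
Every system of power operations on compact Real stacks is equal to $\{\PP^\epsilon_N\}$ for a unique sign function $\epsilon$.
\end{Thm}

Fix a system of power operations, with norms $\cN$. By Theorem \ref{thm:unique}, we need only compute it on trivially graded abelian groups. We first treat covers of prime degree.

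\subsection{Covers of prime degree}

For a compact abelian Lie group $\A$ with trivial grading, put
\[
Q(\A)=\QR^0(B\A)=\prod_{g\text{ torsion}}\Z[\Lambda_{\A}(g)^*].
\]
The characters of $\Lambda_{\A}(g)$ are the monomials $\chi q^w$ with $\chi\in\A^*$, $w\in\QQ$ and $e^{2\pi iw}=\chi(g)$.

Fix a prime $\ell$, a cyclic group $\Cy$ of order $\ell$ and a generator $c$. Put $\zeta=e^{2\pi i/\ell}$ and $\cO=\Z[\zeta]$. Consider the cover $p:B\A\rightarrow B(\A\times\Cy)$. For each torsion element $g\in\A$, define two maps
\[
\psi^{\mathrm I}_g,\;\psi^{\mathrm{II}}_g:Q(\A)\rightarrow\cO[\A^*\times\QQ]
\]
as follows.
\begin{itemize}
\item Let $\psi^{\mathrm I}_g(x)$ be the component of $\cN_p(x)$ at $(g,c)$, pulled back along the surjection $\R\times\A\rightarrow\Lambda_{\A\times\Cy}(g,c)$. The monomials $\chi q^w$ which occur in it satisfy
\begin{equation}\label{eq:weight}
e^{2\pi i\ell w}=\chi(g)^\ell.
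\end{equation}
\item The component of $\cN_p(x)$ at $(g,1)$ lies in $\Z[\Lambda_{\A}(g)^*]\otimes\Z[\Cy^*]$. Let $\psi^{\mathrm{II}}_g(x)$ be obtained by evaluating the second factor at $c$.
\end{itemize}
The cover $p$ is trivial over $B\A$, so evaluating the second factor at $1$ gives $x_g^\ell$ by (N0) and (N1). Naturality under automorphisms of $\Cy$ shows that $\psi^{\mathrm I}$ does not depend on $c$. Hence $\psi^{\mathrm I}$ and $\psi^{\mathrm{II}}$ together determine $\cN_p$.

\begin{Prop}\label{prop:prime}
There is a sign $\epsilon_\ell\in\{\pm1\}$ such that, for all $\A$ and $g$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\psi^{\mathrm I}_g$ is the projection to the factor labelled by $g^{\epsilon_\ell\ell}$, followed by the additive map $\chi q^w\mapsto\chi^{\epsilon_\ell}q^{w/\ell}$.
\item $\psi^{\mathrm{II}}_g$ is the projection to the factor labelled by $g$, followed by the additive map $\chi q^w\mapsto\chi^\ell q^{\ell w}$.
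\end{enumerate}
\end{Prop}

\begin{proof}
Let $\psi$ be either family. It is natural in $(\A,g)$ by (N0), and it is unital and multiplicative by (N3). The group $\Cy$ acts freely on its non-empty proper subsets. So (N4) shows that $\cN_p(x+x')-\cN_p(x)-\cN_p(x')$ is induced from $B\A$. Induced classes have zero component at $(g,c)$, and their components at $(g,1)$ vanish on evaluation at $c$. Thus $\psi_g$ is a ring homomorphism.

\smallskip
\emph{The general form of $\psi$.}
For finite $\A$, the group ring $\cO[\A^*\times\QQ]$ has no idempotents other than $0$ and $1$. So $\psi_g$ factors through a single factor of $Q(\A)$. By naturality, this factor is labelled by $g^u$ for some $u\in\widehat\Z$ independent of $\A$ and $g$. The same then holds for every $\A$, since elements of $\cO[\A^*\times\QQ]$ are detected on the finite subgroups which contain $g$.

When $\A$ is a torus, every unit of $\cO[\A^*\times\QQ]$ is a monomial times a unit of $\cO$. Apply this to $\A=\TT$ and use naturality along $\chi:\A\rightarrow\TT$. For a monomial in the factor labelled by $g^u$, we obtain
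\begin{equation}\label{eq:form}
\psi_g(\chi q^w)=\kappa(\chi(g),w)\,\chi^{d(\chi(g),w)}\,q^{a(\chi(g),w)}.
\end{equation}
Here $\kappa$, $d$ and $a$ are functions with values in $\cO^\times$, $\Z$ and $\QQ$ on the group
\[
D=\{(z,w)\in\TT\times\QQ\mid z\text{ is torsion and }e^{2\pi iw}=z^u\}.
\]
Take $\A=\TT^2$, with coordinate characters $\chi_1$ and $\chi_2$, and apply $\psi_g$ to the identity
\[
\chi_1q^{w_1}\cdot\chi_2q^{w_2}=(\chi_1\chi_2)q^{w_1+w_2}.
\]
This shows that $\kappa$ and $a$ are homomorphisms and that $d$ is constant. Note also that every homomorphism $\QQ\rightarrow\cO^\times$ is trivial, because $\cO^\times$ is finitely generated.

\smallskip
\emph{Proof of \textup{(ii)}.}
Evaluation at $c$ and evaluation at $1$ are congruent modulo $1-\zeta$. Hence $\psi^{\mathrm{II}}_g(x)\equiv x_g^\ell$ modulo $1-\zeta$. Applied to idempotents, this gives $u=1$. Applied to monomials, it gives $d=\ell$ and $a(z,w)=\ell w$. Since $D\simeq\QQ$, we have $\kappa=1$.

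\smallskip
\emph{Proof of \textup{(i)}.}
First take $\A=\TT$. The class $\cN_p(x)$ is the restriction of $\PP_\ell(x)$ along the inclusion $\TT\times\Cy\leq\TT\wr\Sigma_\ell$, where $\TT$ is the diagonal. Conjugation by $(1,\zeta,\dots,\zeta^{\ell-1})$ or its inverse fixes the diagonal and takes $(g,c)$ to $(g\zeta,c)$. Therefore $\psi^{\mathrm I}_{g\zeta}=\psi^{\mathrm I}_g$. It follows that $u\in\ell\widehat\Z$ and that
\begin{equation}\label{eq:periodic}
\kappa(z\zeta,w)=\kappa(z,w),\qquad a(z\zeta,w)=a(z,w).
\end{equation}

Next take $\A=(\Z/m)^2$. Let $\vartheta\in H^3(B\A;\Z)\simeq H^2(B\A;\TT)$ have non-degenerate commutator pairing. It is an automorphism of the zero twist, and acts on $Q(\A)$ as multiplication by the line bundle $L_\vartheta=\tau(\vartheta)$. The component of $L_\vartheta$ at $g$ restricts on $\A$ to $\langle g,-\rangle$, where $\langle-,-\rangle$ is the commutator pairing or its inverse, according to conventions.

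The class $\vartheta$ is the restriction of $\pr_{\A}^*\vartheta$, so $p_!\vartheta=\ell\,\pr_{\A}^*\vartheta$. Naturality under isomorphisms of twists gives
\[
\cN_p(L_\vartheta\cdot1)=L_{p_!\vartheta}\,\cN_p(1)=\pr_{\A}^*L_\vartheta^\ell.
\]
Comparing components at $(g,c)$ and using \eqref{eq:form}, we find that $\langle g^u,-\rangle^d=\langle g,-\rangle^\ell$. This holds for all $m$ and $g$, whence
\begin{equation}\label{eq:deg}
ud=\ell\quad\text{in }\widehat\Z.
\end{equation}
Since $u\in\ell\widehat\Z$, the integer $d$ is a unit of $\widehat\Z$. Thus $d=\epsilon_\ell$ is a sign and $u=\epsilon_\ell\ell$.

The projection $D\rightarrow\QQ$ is now onto, with kernel generated by $(\zeta,0)$. By \eqref{eq:periodic}, $\kappa$ and $a$ factor through it. Hence $\kappa=1$ and $a(z,w)=\lambda w$ for some $\lambda\in\QQ$. Finally, \eqref{eq:weight} gives
\[
e^{2\pi i\ell\lambda w}=z^{\epsilon_\ell\ell}=e^{2\pi iw}
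\]
for all $(z,w)\in D$, so that $\lambda=1/\ell$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Consider first the system $\cN^\epsilon$. The pullback of $p$ to a loop with holonomy $(g,c)$ is connected, of degree $\ell$. The map $r_p$ sends it to a loop with holonomy $g^{\epsilon(\ell)\ell}$. So the sign which Proposition \ref{prop:prime} attaches to $\cN^\epsilon$ at $\ell$ is $\epsilon(\ell)$. In particular, distinct sign functions give distinct systems.

Given an arbitrary system $\cN$, let $\epsilon$ be the sign function with $\epsilon(\ell)=\epsilon_\ell$ for every prime $\ell$. By Proposition \ref{prop:prime}, $\cN$ and $\cN^\epsilon$ agree on untwisted classes for the covers $B\A\rightarrow B(\A\times\Cy)$.

Let $\A'\leq\A$ be a subgroup of prime index in a finite abelian group, and put $\Cy=\A/\A'$. The cover $B\A'\rightarrow B\A$ is the pullback of $B\A\rightarrow B(\A\times\Cy)$ along the graph $\A\rightarrow\A\times\Cy$ of the quotient map. The restriction $Q(\A)\rightarrow Q(\A')$ is onto, because characters extend from closed subgroups. By (N0), the two systems agree on this cover.

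Every finite cover of $B\A$ is a disjoint union of composites of such covers. By (N1) and (N2), the two systems agree on untwisted classes for all finite covers of $B\A$. Theorem \ref{thm:unique} completes the proof.
\end{proof}

\begin{Rem}
Twists enter Proposition \ref{prop:prime} only through \eqref{eq:deg}, but the classification fails without them. Given a second sign function $\epsilon'$, one can replace an untwisted class $r_p^*x$ by its dual on the part of $\Lambda_p$ where the degree $k$ satisfies $\epsilon'(k)=-1$. This gives further systems of power operations on the untwisted theory. By Theorem \ref{thm:class}, those with $\epsilon'\neq1$ do not extend to the twisted theory.
\end{Rem}

\end{document}
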